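\documentclass[aps,prd,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{Analogue simulation of arbitrary gravitational wave spacetimes in a
$3+1$ dimensional Bose-Einstein condensate with a scalar potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Phonons in a Bose-Einstein condensate (BEC) can be used to study how a quantum
field responds to a gravitational wave (GW). Existing proposals treat weak GWs
that are long compared with the width of the BEC, and do not reproduce the
magnetic part of their curvature. In this paper, we show that an ordinary
single-component BEC can simulate any smooth globally hyperbolic spacetime on a
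compact region whose time slices fit in the trap. The amplitude, polarisation
and wavelength of the GWs are unrestricted, and the conformal factor is
reproduced as well. The only control needed is the external potential, which
takes the form of a slowly modulated lattice; the scattering length is constant.
Starting from the Bogoliubov equations, with the quantum pressure retained, we
prove that the smeared correlation functions of the phase and density equal
those of a massless scalar field on the target spacetime, up to an error of
second order in the healing length. Explicit lattices are given for weak GWs of
any polarisation, which need three standing waves, and, with the help of a
Feshbach resonance, for exact nonlinear plane waves.
\end{abstract}

\maketitle

\section{Introduction}

Sound in a moving fluid obeys the wave equation of a curved spacetime
\cite{Unruh1981,Barcelo2005}. Bose-Einstein condensates (BECs) are a natural
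place to use this analogy, since their phonons form a quantum field that can be
prepared and measured. One application is to gravitational waves (GWs), which
are predicted to mix and create phonons in a proposed BEC based detector
\cite{Sabin2014}. A simulation of GWs in $1+1$ dimensions was given in
\cite{Bravo2015}. Hartley \emph{et al.} \cite{Hartley2018} extended it to $3+1$
dimensions by modulating the external potential and the scattering length
together. Their simulation is linear in the strain, neglects the variation of
the GW across the BEC, and holds up to a non-constant conformal factor. Coviello
\emph{et al.} \cite{Coviello2025} restored the variation along the direction of
propagation for a narrow BEC, again to linear order. Other analogues include
longitudinal waves of the acoustic metric \cite{Datta2018} and the spin-2 modes
of a spin nematic \cite{Chojnacki2024}, which model the GW itself rather than a
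field propagating through it.

The main obstacle is that the usual acoustic metric has conformally flat time
slices. Barcel\'o, Liberati and Visser \cite{Barcelo2001} showed that this
restriction would disappear if the bosons had a mass tensor that could be
prescribed in space and time, which they postulated as a generalisation of the
Gross-Pitaevskii equation. Szpak \cite{Szpak2014} obtained curved spaces and
metric waves for atoms hopping in a deformed optical lattice. It is also well
established that a static lattice gives a BEC an anisotropic superfluid density
and speed of sound
\cite{Leggett1970,Saslow1976,Kramer2002,Taylor2003,Josserand2007}, and these
effects have been measured \cite{Chauveau2023,Tao2023,Rabec2025}. In
mathematics, Marino and Spagnolo \cite{Marino1969} showed that anisotropic
elliptic operators are limits of rapidly oscillating isotropic ones. These works
suggest using a lattice, but leave three questions. The first is whether a
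scalar potential can set all components of the metric, including the conformal
factor. The second is whether the lattice can be changed in time without
uncontrolled flows or amplification of short-wavelength modes. The third is
whether the quantum state of the phonons then agrees with that of the simulated
field.

Here we answer all three within Bogoliubov theory. We use the ordinary
Gross-Pitaevskii equation in the continuum, with one component, a scalar mass
and a constant scattering length. For any target metric we construct an external
potential and an exact condensate solution, and we bound the error in the phonon
correlation functions. To our knowledge, this is the first such result for this
system. The paper is organised as follows. Section \ref{sec:metrics} introduces
the target metrics and the phonon field, and explains what a nearly uniform BEC
misses. Section \ref{sec:results} states the main result and constructs the
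simulation. Section \ref{sec:examples} gives examples, Section
\ref{sec:uniform} compares with \cite{Hartley2018}, and Section
\ref{sec:conclusion} concludes. The two longer proofs are in the Appendices.

\subsection{Definitions and conventions}

The metric signature is $(-,+,+,+)$. The BEC fills a periodic box
$\T=\mathbb{R}^3/\Lambda$, where $\Lambda$ is any Bravais lattice, with
coordinates $\bx=(x_1,x_2,x_3)$. The optical lattice has the periods
$\epsilon\Lambda$, where $1/\epsilon$ is a large integer. The position within a
lattice cell is $\by=\bx/\epsilon\in\T$, and $\langle\cdot\rangle$ is the
average over $\by$. Quantum expectation values are written
$\langle0|\cdot|0\rangle$. All given functions are smooth, and $C$ denotes
constants that do not depend on $\epsilon$.

\section{Gravitational waves and the acoustic metric\label{sec:metrics}}

\subsection{GW spacetime metric\label{subsec:target}}

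We take as the target any metric $G$ of the form
\begin{equation}
ds^2=-\alpha^2(t,\bx)\,dt^2+\gamma_{ij}(t,\bx)\,dx^idx^j
\label{eq:target}
\end{equation}
on $[0,T]\times\T$, with $\alpha>0$ and $\gamma_{ij}$ positive definite. We
require it to be time independent near $t=0$, so that there is an initial
vacuum. Define
\begin{equation}
\kappa=\frac{\sqrt{\det\gamma}}{\alpha},\qquad
A^{ij}=\alpha\sqrt{\det\gamma}\,\gamma^{ij}.
\label{eq:kA}
\end{equation}
A massless minimally coupled scalar field $\hat\phi$ on this spacetime, together
with $\hat\sigma=-\kappa\,\partial_t\hat\phi$, satisfies
\begin{equation}
\partial_t\hat\sigma+\nabla\cdot(A\nabla\hat\phi)=0,\qquad
\partial_t\hat\phi+\hat\sigma/\kappa=0,\qquad
[\hat\sigma(\bx),\hat\phi(\bx')]=i\delta^3(\bx-\bx').
\label{eq:KG}
\end{equation}

The form (\ref{eq:target}) is very general. By the theorem of Bernal and
S\'anchez \cite{Bernal2005}, every globally hyperbolic spacetime is isometric to
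$\mathbb{R}\times\mathcal{S}$ with a metric of this form, where $\mathcal{S}$ is
a Cauchy surface. Suppose that $\mathcal{S}$ is diffeomorphic to $\T$ or to an
open subset of $\mathbb{R}^3$. After shifting $t$ and rescaling $\bx$, any
compact region of the spacetime then fits in $(0,T)\times\T$. Outside this region
we interpolate $(\kappa,A)$ to the flat values $(1,\mathbb{I})$ with a cutoff
function, which preserves positivity. The region is thus contained isometrically
in an allowed target.

\subsection{Acoustic metric}

We measure lengths, speeds and number densities in units $\ell$, $c_*$ and $n_*$.
For atoms of mass $m$ and interaction strength $\lambda$, the Gross-Pitaevskii
equation is then
\begin{equation}
i\xi\,\partial_t\psi=\Big(-\frac{\xi^2}{2}\nabla^2+V+g|\psi|^2\Big)\psi,\qquad
\xi=\frac{\hbar}{mc_*\ell},\quad g=\frac{\lambda n_*}{mc_*^2}.
\label{eq:GP}
\end{equation}
Up to a fixed factor, $\xi$ is the healing length divided by the size of the
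box. For given atoms, any value of $g>0$ is obtained by a choice of the unit
$c_*$. With $\psi=\sqrt{n}\,e^{iS/\xi}$ and $\bv=\nabla S$, Eq. (\ref{eq:GP}) is
equivalent to
\begin{align}
0&=\partial_tn+\nabla\cdot(n\bv),\label{eq:cont}\\
V&=-\partial_tS-\frac{|\bv|^2}{2}-gn+\frac{\xi^2}{2}\frac{\nabla^2\sqrt n}{\sqrt n}.
\label{eq:V}
\end{align}
Linearising in the fluctuations $\hat\nu$ of $n$ and $\hat\theta$ of $S$ gives
the Bogoliubov equations
\begin{equation}
\partial_t\hat\nu+\nabla\cdot(\hat\nu\bv+n\nabla\hat\theta)=0,\qquad
\partial_t\hat\theta+\bv\cdot\nabla\hat\theta+M\hat\nu=0,
\label{eq:bog}
\end{equation}
where
\begin{equation}
M\nu=g\nu-\frac{\xi^2}{4n}\nabla\cdot\Big(n\nabla\frac{\nu}{n}\Big).
\label{eq:M}
\end{equation}
We divide both fields by $(\xi/n_*\ell^3)^{1/2}$, so that
$[\hat\nu(\bx),\hat\theta(\bx')]=i\delta^3(\bx-\bx')$. We work at fixed atom
number, so $\int\hat\nu\,d^3x=0$ and the constant mode of $\hat\theta$ is
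discarded. The zero mode of Eq. (\ref{eq:KG}) is removed in the same way.
Equations (\ref{eq:GP}) and (\ref{eq:bog}) are our model, and no further
approximation is made without an error bound.

If the background varies slowly and the second term of $M$ is dropped,
$\hat\theta$ propagates on the acoustic metric
\begin{equation}
ds^2=\frac{n}{c_s}\left[-c_s^2dt^2+(d\bx-\bv\,dt)^2\right],\qquad c_s^2=gn.
\label{eq:acoustic}
\end{equation}
A small perturbation of a uniform BEC cannot turn this into a plane GW. To see
this, perturb about $c_s=1$, $S=0$ and let $t'=t+S$. To first order, Eq.
(\ref{eq:acoustic}) is conformal to $-(1+2\Phi)dt'^2+d\bx^2$, with
$\Phi=c_s-1-\partial_tS$. The electric and magnetic parts of its Weyl tensor are
\begin{equation}
E_{ij}=\frac12\Big(\partial_i\partial_j-\frac{\delta_{ij}}{3}\nabla^2\Big)\Phi,
\qquad B_{ij}=0.
\label{eq:weyl}
\end{equation}
The linearised Weyl tensor is gauge and conformally invariant, and a plane GW has
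$B_{ij}B_{ij}=E_{ij}E_{ij}\neq0$ in every frame \cite{MTW}. The simulations of a
GW on a flat background in \cite{Hartley2018,Coviello2025} therefore lack its
magnetic curvature. Related restrictions on the Petrov type of acoustic metrics
were found in \cite{Baak2023}.

\section{Gravitational wave simulation\label{sec:results}}

A measurement with finite resolution probes the phonon field smeared with test
functions. Let $F$ and $H$ be real, smooth and supported in $0<t<T$, with
$\int F\,d^3x=0$ at each time so that the constant phase drops out. We compare
the observables
\begin{equation}
\hat O=\int(F\hat\theta+H\hat\nu)\,dt\,d^3x,\qquad
\hat O_G=\int(F\hat\phi+H\hat\sigma)\,dt\,d^3x
\label{eq:obs}
\end{equation}
in the initial vacuum $|0\rangle$ of the phonons and the initial vacuum
$|0_G\rangle$ of the scalar field.

\textbf{Main result.} \emph{For every target metric $G$ of Section
\ref{subsec:target}, there are constants $g,r>0$ with the following property. For
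$\xi=r\epsilon$ and all sufficiently small $\epsilon$, there are a real potential
$V(t,\bx)$, bounded uniformly in $\epsilon$, and an exact solution $\psi$ of Eq.
(\ref{eq:GP}) starting in the ground state, such that for any two observables of
the form (\ref{eq:obs})}
\begin{equation}
\left|\langle0|\hat O\hat O'|0\rangle-\langle0_G|\hat O_G\hat O'_G|0_G\rangle\right|
\le C\xi^2.
\label{eq:main}
\end{equation}
\emph{The constant $C$ depends on $G$, $T$ and the test functions.}

In laboratory units, $\xi\to0$ means $\ell\to\infty$ with the atomic species,
mean density, lattice period and lattice depth all held fixed. Only the size and
duration of the simulated spacetime grow. The error has the same order as for a
uniform BEC simulating flat spacetime, where $\omega^2=c_s^2k^2+\xi^2k^4/4$.

The main result follows from two statements. The first, in Section
\ref{subsec:metricsim}, matches a lattice to the metric. The second, in Section
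\ref{subsec:effectsim}, controls the phonons in that lattice.

\subsection{GW metric simulation\label{subsec:metricsim}}

\subsubsection{Bulk properties}

By a \emph{cell profile} we mean a function $\rho(t,\bx,\by)>0$ that is even in
$\by$, is time independent near $t=0$, and has a constant mean
$\langle\rho\rangle=\bar n$. It describes the density within the lattice cell at
$(t,\bx)$. Its superfluid density tensor \cite{Saslow1976,Josserand2007} is
defined by
\begin{equation}
\bp\cdot A[\rho]\,\bp=\min_\chi\left\langle\rho\,|\bp+\nabla_y\chi|^2\right\rangle,
\label{eq:Ahom}
\end{equation}
with $\chi$ periodic. The minimiser $\chi_{\bp}$ of zero mean is linear in $\bp$
and odd in $\by$, and it satisfies
\begin{equation}
\nabla_y\cdot[\rho(\bp+\nabla_y\chi_{\bp})]=0,\qquad
\langle\rho(\bp+\nabla_y\chi_{\bp})\rangle=A[\rho]\,\bp.
\label{eq:corrector}
\end{equation}
The compressibility of the cell is
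\begin{equation}
\kappa[\rho]=\langle\zeta\rangle,\qquad
\mathsf{M}_0\zeta\equiv g\zeta-\frac{r^2}{4\rho}\nabla_y\cdot
\Big(\rho\nabla_y\frac{\zeta}{\rho}\Big)=1.
\label{eq:khom}
\end{equation}
The operator $\mathsf{M}_0$ is elliptic and $\mathsf{M}_0\ge g$, so $\zeta$ is
unique and $\kappa[\rho]=\langle\zeta\,\mathsf{M}_0\zeta\rangle>0$. These seven
quantities can be prescribed freely by the shape of the cell alone.

\textbf{Result 1.} \emph{For every target metric there are constants
$g,r,\bar n>0$ and a cell profile $\rho$ such that $A[\rho]=A$ and
$\kappa[\rho]=\kappa$ at every $(t,\bx)$.}

The proof is in Appendix \ref{app:cell}. The cell consists of channels, whose
populations set $A$, and two reservoirs, which set $\kappa$ and keep $\bar n$
constant. Much simpler cells suffice for the plane waves of Section
\ref{sec:examples}.

\subsubsection{Implementation\label{subsec:implement}}

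A changing cell profile requires a flow. Since $\langle\partial_t\rho\rangle=0$,
this flow only has to move atoms within each cell. Let $\Sigma(t,\bx,\by)$ be the
unique solution of
\begin{equation}
\nabla_y\cdot(\rho\nabla_y\Sigma)=-\partial_t\rho,\qquad\langle\Sigma\rangle=0.
\label{eq:Sigma}
\end{equation}
It is even in $\by$ and vanishes near $t=0$. With
$\D=\nabla_y+\epsilon\nabla_x$, let $N(\epsilon;t,\bx,\by)$ solve
\begin{equation}
\partial_tN+\D\cdot(N\,\D\Sigma)=0,\qquad N|_{t=0}=\rho|_{t=0}.
\label{eq:N}
\end{equation}
This is a linear transport equation on $\T\times\T$, solved along the
characteristics $\dot\by=\D\Sigma$, $\dot\bx=\epsilon\D\Sigma$. Hence $N$ is
positive and smooth in all variables, including $\epsilon\in[-1,1]$. By Eq.
(\ref{eq:Sigma}), $N=\rho$ at $\epsilon=0$. We now set
\begin{equation}
n=N(\epsilon;t,\bx,\bx/\epsilon),\qquad S=\epsilon^2\,\Sigma(t,\bx,\bx/\epsilon).
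\label{eq:background}
\end{equation}
On such functions $\nabla=\epsilon^{-1}\D$, so $\bv=\epsilon\D\Sigma$ and the
continuity equation (\ref{eq:cont}) holds exactly. Defining $V$ by Eq.
(\ref{eq:V}) makes $\psi=\sqrt n\,e^{iS/\xi}$ an exact solution of Eq.
(\ref{eq:GP}). This potential is
\begin{equation}
V=-g\rho+\frac{r^2}{2}\frac{\nabla_y^2\sqrt\rho}{\sqrt\rho}+\mathcal{O}(\epsilon),
\label{eq:Vlead}
\end{equation}
a lattice of bounded depth with a slowly varying shape. The flow speed is
$\mathcal{O}(\epsilon)$. Near $t=0$, $\psi$ is a positive stationary solution with
repulsive interactions, and is therefore the ground state for its atom number.

\subsection{GW effect simulation\label{subsec:effectsim}}

\textbf{Result 2.} \emph{Let $\rho$ be any cell profile, let $r>0$, and let
$g(t,\bx)>0$ be time independent near $t=0$. The phonons of the condensate
(\ref{eq:background}), with $\xi=r\epsilon$, satisfy Eq. (\ref{eq:main}) for the
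metric with $A=A[\rho]$ and $\kappa=\kappa[\rho]$.}

This is proved in Appendix \ref{app:phonons}. Results 1 and 2, with $g$ constant,
give the main result.

Both vacua are Gaussian, so Eq. (\ref{eq:main}) extends to all higher correlation
functions by Wick's theorem. Its imaginary part is the commutator, which gives the
linear response of the BEC. If the metric is static again near $t=T$, the
annihilation operator of each outgoing mode of $\hat\phi$ is a complex combination
of observables $\hat O_G$. The numbers of created particles and their correlations
are then reproduced by the corresponding $\hat O$ with error $\mathcal{O}(\xi^2)$.
The same holds for probe states prepared by a unitary whose generator is quadratic
in finitely many such observables, since it acts on them linearly, with
coefficients that depend smoothly on their commutators. This includes squeezed
probes of the kind used in the metrology scheme of \cite{Sabin2014}.

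\subsection{Conformal factor}

Equation (\ref{eq:kA}) has the inverse
\begin{equation}
\alpha^4=\frac{\det A}{\kappa},\qquad\gamma^{ij}=\frac{A^{ij}}{\alpha^2\kappa}.
\end{equation}
Matching $A$ and $\kappa$ therefore fixes the metric itself, with no conformal
factor left over. All curvature components of the target are reproduced. This does
not contradict Eq. (\ref{eq:weyl}), since the lattice is not treated as a linear
perturbation. Its anisotropy first appears at second order in the density
contrast. Indeed, Eq. (\ref{eq:Ahom}) gives
$\langle1/\rho\rangle^{-1}\le A[\rho]\le\langle\rho\rangle$, so a relative
anisotropy $h$ needs a contrast at least of order $\sqrt h$.

\section{Examples of GWs\label{sec:examples}}

\subsection{Weak waves of arbitrary polarisation}

Consider a GW travelling along $x_3$, with strain
\begin{equation}
h=\begin{pmatrix}h_+&h_\times\\h_\times&-h_+\end{pmatrix}
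\end{equation}
in the transverse traceless gauge. Let
$\bk_j=(\cos\frac{2\pi j}{3},\sin\frac{2\pi j}{3},0)$ for $j=1,2,3$, and take
$\Lambda$ hexagonal, with these as reciprocal vectors. For any constants $g$ and
$r$, we use the triangular lattice
\begin{equation}
\rho=\bar n\Big[1+\sum_{j=1}^3b_j\cos(\bk_j\cdot\by)\Big].
\label{eq:tri}
\end{equation}
As $\rho$ does not depend on $y_3$, we have $A^{33}=\bar n$ and $A^{13}=A^{23}=0$.
Let $A_\perp$ be the remaining $2\times2$ block. When all $b_j$ equal $b$, with
$0<b<2/3$, the rotations and reflections that permute the $\bk_j$ imply
\begin{equation}
A_\perp=\bar nf_s\,\mathbb{I},\qquad
\frac{\partial A_\perp}{\partial b_j}=\bar n\left(s_0\,\mathbb{I}-s\,\bk_j\bk_j^{\rm T}\right),
\end{equation}
where $s_0$, $s$ and $\partial\kappa/\partial b_j$ do not depend on $j$. For small
$b_j$, Eq. (\ref{eq:corrector}) gives
$\chi_{\bp}=-\sum_jb_j(\bk_j\cdot\bp)\sin(\bk_j\cdot\by)+\mathcal{O}(b^2)$, and so
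\begin{equation}
A_\perp=\bar n\Big[\mathbb{I}-\frac12\sum_jb_j^2\,\bk_j\bk_j^{\rm T}+\mathcal{O}(b^3)\Big].
\end{equation}
Thus $f_s=1-\frac34b^2+\mathcal{O}(b^3)$ and $s=b+\mathcal{O}(b^2)$. We fix $b$ with
$s\neq0$ and modulate the amplitudes as
\begin{equation}
b_j=b+\frac{4f_s}{3s}\Big(h_+\cos\frac{4\pi j}{3}+h_\times\sin\frac{4\pi j}{3}\Big).
\label{eq:bj}
\end{equation}
The bracket equals $\bk_j\cdot h\bk_j$, and
\begin{equation}
\sum_j\bk_j\cdot h\bk_j=0,\qquad
\sum_j(\bk_j\cdot h\bk_j)\,\bk_j\bk_j^{\rm T}=\frac34h.
\end{equation}
To first order in $h$, therefore, $\kappa$ is constant and
$A_\perp=\bar nf_s(\mathbb{I}-h)$. With $c^2=\bar n/\kappa$ and $X^a=x_a/\sqrt{f_s}$
for $a=1,2$, the simulated metric is
\begin{equation}
ds^2=\frac{\bar nf_s}{c}\left[-c^2dt^2+(\delta_{ab}+h_{ab})\,dX^adX^b+dx_3^2\right]
+\mathcal{O}(h^2).
\end{equation}
The prefactor is constant. Taking $h=h(t-x_3/c)$, periodic in the box and switched
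on smoothly, gives a travelling vacuum GW with both its electric and its magnetic
curvature. Its wavelength may be much shorter than the BEC in every direction. Any
waveform can be inserted in Eq. (\ref{eq:bj}), including the neutron star, inspiral
and ringdown signals listed in \cite{Hartley2018}.

For a shallow lattice and $|h|\ll b^2$, the leading part of Eq. (\ref{eq:Vlead}) in
laboratory units is, up to a constant,
\begin{equation}
V\simeq-\Big(\lambda n_0+\frac{\hbar^2K^2}{4m}\Big)\sum_{j=1}^3b_j\cos(K\bk_j\cdot\bx),
\end{equation}
where $n_0$ is the mean density and $K$ is the lattice wave number. A static
potential of this type, made of three standing waves, has been applied to a planar
BEC in \cite{Rabec2025}.

\subsection{Exact plane waves}

An exact, linearly polarised plane wave has the metric \cite{MTW}
\begin{equation}
ds^2=-dt^2+L^2\left(e^{2\beta}dx_1^2+e^{-2\beta}dx_2^2\right)+dx_3^2,\qquad
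L''+\beta'^2L=0,
\end{equation}
where $L$ and $\beta$ are functions of $t-x_3$. On a compact region with $L>0$, we
have $\kappa=L^2$ and $A={\rm diag}(e^{-2\beta},e^{2\beta},L^2)$. The main result
applies directly, but the cell takes a closed form if we also allow a slowly varying
$g$, as provided by a Feshbach resonance. For $\Lambda=2\pi\mathbb{Z}^3$ and
$\bar n>\max A^{ii}$, let
\begin{equation}
\rho=\bar n\prod_{i=1}^3(1+b_i\cos y_i),\qquad b_i=\sqrt{1-(A^{ii}/\bar n)^2}.
\end{equation}
Equation (\ref{eq:corrector}) separates, and $A[\rho]$ is diagonal with entries
\begin{equation}
\bar n\left\langle(1+b_i\cos y_i)^{-1}\right\rangle^{-1}=\bar n\sqrt{1-b_i^2}=A^{ii},
\end{equation}
which is Leggett's formula \cite{Leggett1970}. To match $\kappa$, note that
$1/\kappa[\rho]$ is the minimum of $\langle\nu\,\mathsf{M}_0\nu\rangle$ over
$\langle\nu\rangle=1$. Using $\mathsf{M}_0\ge g$ and the trial function $\rho/\bar n$,
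we find
\begin{equation}
\frac{\bar n^2}{g\langle\rho^2\rangle}\le\kappa[\rho]\le\frac1g,\qquad
\frac{\partial\kappa[\rho]}{\partial g}=-\langle\zeta^2\rangle<0.
\end{equation}
For any $r$, there is thus a unique smooth $g(t,\bx)$ with $\kappa[\rho]=\kappa$, and
Result 2 applies. No expansion in the amplitude has been made. The same cell
simulates every target for which $\gamma_{ij}$ is diagonal.

\subsection{Compact binary coalescence}

The main result needs no symmetry and no weak-field approximation. A smooth globally
hyperbolic spacetime containing a binary, with Cauchy surfaces that are
$\mathbb{R}^3$ with at most two points removed, satisfies the conditions of Section
\ref{subsec:target}. Any compact part of it can be simulated, including the
strong-field region during the merger and the GWs leaving it. The metric is an input
to the simulation; the BEC supplies the quantum field propagating on it.

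\section{Reduction to a uniform condensate\label{sec:uniform}}

In this Section, we remove the lattice in order to compare with \cite{Hartley2018}.
For $\rho=\bar n$ we have $\Sigma=0$, $A=\bar n\mathbb{I}$, $\kappa=1/g$ and
$V=-g\bar n$. This is the non-relativistic form of their scheme, in which the
potential balances a modulated interaction strength, and Result 2 supplies an error
bound for it. Their target is the metric $-(1+2\Phi)dt^2+d\bx^2$ in Fermi normal
coordinates, with $\Phi=-\frac14\ddot h_{ab}x_ax_b$ in units where the wave speed is
one. It has the tidal tensor $R_{0a0b}=-\frac12\ddot h_{ab}$ of a GW, which governs
slow test masses. By Eq. (\ref{eq:weyl}), however, it has only half of the electric
Weyl tensor and none of the magnetic one. This matters for phonons, which move at the
analogue speed of light. The lattice of Eqs. (\ref{eq:tri}) and (\ref{eq:bj}) supplies
the missing curvature and makes the conformal factor constant, without a Feshbach
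resonance.

\section{Conclusion\label{sec:conclusion}}

We have shown that the external potential of a single-component BEC is enough to
simulate a massless scalar field on any $3+1$ dimensional metric of the form
(\ref{eq:target}), and hence on GW spacetimes of any amplitude, polarisation and
wavelength. The shape of a lattice cell sets the superfluid density tensor and the
compressibility, which together determine the full metric. The phonon correlation
functions agree with those of the target field up to second order in the healing
length.

Our results hold within Bogoliubov theory, with periodic boundary conditions and over
a finite time. They do not include phonon damping, atom loss or backreaction, and they
assume that the gas remains weakly interacting in the lattice. The general cell of
Appendix \ref{app:cell} has a high contrast and is not optimised for an experiment,
and we have not estimated the constant in Eq. (\ref{eq:main}). The triangular lattice
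is the natural first case to study, and it would allow mode mixing and phonon creation
by a travelling GW to be tested with an adjustable strain.

\appendix

\section{Lattice cell for a general metric\label{app:cell}}

Here we prove Result 1. The range of $(A,\kappa)$ lies in the interior of a compact
convex set $\mathcal{K}$ of pairs with $A>0$ and $\kappa>0$. We construct a profile for
each point of $\mathcal{K}$ that nearly has the required properties, and then correct
it. The decomposition into rank one matrices goes back to Nash \cite{Nash1954}, and
conducting fibres are a standard tool in homogenisation \cite{Camar2002}.

\subsection{Channels and reservoirs}

For $\bq\in\Lambda\setminus\{0\}$, let $P=\bq\bq^{\rm T}/|\bq|^2$. There are finitely
many non-parallel $\bq_k$ and smooth weights $w_k(A)>0$ such that, on $\mathcal{K}$,
\begin{equation}
A=\sum_kw_k(A)P_k.
\label{eq:nash}
\end{equation}
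To see this, take the three generators of $\Lambda$ and their three pairwise sums.
Their projectors form a basis of the symmetric matrices, with a positive definite sum
$\Pi$. Given $A_0>0$, choose $d>0$ with $A_0-d\,\Pi>0$. Diagonalise this matrix and
replace its eigenvectors by nearby lattice directions, obtaining a matrix $A_1$. For
$A$ near $A_0$, the remainder $A-A_1$ is close to $d\,\Pi$, so its coefficients in the
basis are positive. A partition of unity then gives smooth non-negative weights on a
neighbourhood of $\mathcal{K}$. Applying them to $A-d'\sum_kP_k$ for small $d'>0$, and
adding $d'$ to each, gives Eq. (\ref{eq:nash}).

The lines $\pm\by_k+\mathbb{R}\bq_k$ are closed in $\T$. For generic $\by_k$ they are
all disjoint, since an intersection requires some $\by_k\pm\by_l$ or $2\by_k$ to lie in
a subtorus of dimension at most two. Let $\beta_k\ge0$ be supported in thin tubes
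around the $k$th pair of lines and be constant along $\bq_k$. Let
$\beta_0,\beta_*\ge0$ each be supported in a pair of small balls. We take all these
functions even, with mean one and disjoint supports. By shrinking its balls, we can
make $B=\langle\beta_*^2\rangle$ as large as we like. Define
\begin{equation}
\rho=\rho_0+w_0\beta_0+w_*\beta_*+\sum_kw_k\beta_k,\qquad
w_0=\bar n-\rho_0-w_*-\sum_kw_k,
\label{eq:cell}
\end{equation}
where $0<\rho_0<1$ is a constant and
\begin{equation}
\bar n=3+\max_{\mathcal{K}}{\rm tr}A,\quad
\kappa_0=\tfrac12\min_{\mathcal{K}}\kappa,\quad
w_*=\sqrt{\kappa_0/\kappa},\quad g=\frac{\bar n^2}{\kappa_0B}.
\end{equation}
Since $\sum_kw_k={\rm tr}A$ and $w_*<1$, we have $w_0>1$. Thus $\rho$ is positive and
even, with mean $\bar n$.

\subsection{Superfluid density}

For the moment, regard $w_k$ and $w_*$ as independent variables, with all weights
positive. Let $\hat{\bq}_k=\bq_k/|\bq_k|$. As $\beta_k$ is constant along $\bq_k$, we
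have $\langle\beta_k\hat{\bq}_k\cdot\nabla_y\chi\rangle=0$ for every periodic $\chi$.
The Cauchy-Schwarz inequality then gives
\begin{equation}
\langle\beta_k|\bp+\nabla_y\chi|^2\rangle\ge
\langle\beta_k\,\hat{\bq}_k\cdot(\bp+\nabla_y\chi)\rangle^2=\bp\cdot P_k\bp.
\end{equation}
For an upper bound, choose $\chi$ with $\bp+\nabla_y\chi=P_k\bp$ on the $k$th tubes and
$\bp+\nabla_y\chi=0$ on the balls, and cut it off smoothly outside them. This $\chi$ is
single valued because $\bp-P_k\bp$ is orthogonal to $\bq_k$. Hence, for $|\bp|=1$,
\begin{equation}
0\le\bp\cdot\Big(A[\rho]-\sum_kw_kP_k\Big)\bp\le C\rho_0,
\label{eq:sandwich}
\end{equation}
with $C$ independent of $\rho_0$ and of the weights. By Eq. (\ref{eq:Ahom}), the middle
expression is a minimum of affine functions of $(w_k,w_*)$, so it is concave. It is also
smooth, since $\rho>0$. The derivatives of a concave function with values in
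$[0,C\rho_0]$ are at most $C\rho_0/d$ at distance $d$ from the boundary of its domain.
The weights chosen above stay away from that boundary, uniformly in $\rho_0$. It follows
that $A[\rho]\to A$ in $C^1(\mathcal{K})$ as $\rho_0\to0$.

\subsection{Compressibility}

Put $\tau=4/r^2$ and $\zeta=\rho(z_0+\tau z_1)$, with $z_0$ constant and
$\langle z_1\rangle=0$. Equation (\ref{eq:khom}) becomes
\begin{equation}
g\rho^2(z_0+\tau z_1)-\nabla_y\cdot(\rho\nabla_yz_1)=\rho.
\end{equation}
At $\tau=0$, the left side is an invertible map of $(z_0,z_1)$ from
$\mathbb{R}\oplus\{z_1\in H^2(\T):\langle z_1\rangle=0\}$ to $L^2(\T)$: averaging
determines $z_0$, and $z_1$ then solves an elliptic equation. For fixed $\rho_0>0$, the
solution is therefore smooth in $\tau$ and the weights, up to $\tau=0$. There
$z_0=\bar n/(g\langle\rho^2\rangle)$, so as $r\to\infty$
\begin{equation}
\frac{1}{\kappa[\rho]}\to\frac{g\langle\rho^2\rangle}{\bar n^2}
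=\frac{\langle\rho^2\rangle}{\kappa_0B}
=\frac1\kappa+\frac{w_0^2\langle\beta_0^2\rangle+\sum_kw_k^2\langle\beta_k^2\rangle
+2\bar n\rho_0-\rho_0^2}{\kappa_0B}
\end{equation}
in $C^1(\mathcal{K})$. The last term is $\mathcal{O}(1/B)$ in $C^1(\mathcal{K})$.

\subsection{Exact matching}

Consider the map $\Psi:(A,\kappa)\mapsto(A[\rho],\kappa[\rho])$. By fixing first $B$
large, then $\rho_0$ small, and then $r$ large, we make $\Psi$ as close as we like to
the identity in $C^1(\mathcal{K})$. For every $Z_0$ near the range of the target, the map
$Z\mapsto Z_0+Z-\Psi(Z)$ is then a contraction of $\mathcal{K}$ into itself. Its fixed
point $\Psi^{-1}(Z_0)$ is smooth in $Z_0$ by the inverse function theorem. Evaluating
Eq. (\ref{eq:cell}) at $\Psi^{-1}(A(t,\bx),\kappa(t,\bx))$ gives the required cell
profile, which is time independent wherever the target is. This proves Result 1.

\section{Phonon field in a modulated lattice\label{app:phonons}}

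Here we prove Result 2, writing $A=A[\rho]$ and $\kappa=\kappa[\rho]$. We use the method
of two-scale expansions \cite{Bensoussan1978}, with an energy estimate to control the
remainder.

\subsection{Equations of motion and stability}

Consider classical fields $U=(\nu,\theta)$ and $u=(\sigma,\phi)$ driven by the test
functions,
\begin{align}
\partial_t\nu+\nabla\cdot(\nu\bv+n\nabla\theta)&=F,&
\partial_t\theta+\bv\cdot\nabla\theta+M\nu&=-H,\label{eq:driven}\\
\partial_t\sigma+\nabla\cdot(A\nabla\phi)&=F,&
\partial_t\phi+\sigma/\kappa&=-H,\label{eq:drivenG}
\end{align}
and vanishing at $t=T$. Both problems have unique smooth solutions. The first is a
linear Schr\"odinger-type equation for $\psi(\nu/2n+i\theta/\xi)$, and the second is a
wave equation. Since $\int F\,d^3x=0$, we have $\int\nu\,d^3x=\int\sigma\,d^3x=0$.
Define $\{U,U'\}=\int(\nu\theta'-\theta\nu')\,d^3x$ and $\hat U=(\hat\nu,\hat\theta)$.
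Integration by parts gives
$\frac{d}{dt}\{U,\hat U\}=\int(F\hat\theta+H\hat\nu)\,d^3x$, and likewise for $u$. Hence
\begin{equation}
\hat O=-\{U,\hat U\}|_{t=0},\qquad\hat O_G=-\{u,\hat u\}|_{t=0}.
\label{eq:reduce}
\end{equation}

Without sources, Eq. (\ref{eq:driven}) is generated by the Hamiltonian
\begin{equation}
\mathcal{E}=\int\Big[\frac n2|\nabla\theta|^2+\frac g2\nu^2
+\frac{\xi^2n}{8}\Big|\nabla\frac\nu n\Big|^2+\nu\,\bv\cdot\nabla\theta\Big]d^3x.
\end{equation}
By Eq. (\ref{eq:background}), the quantities $n$, $1/n$, $\partial_tn$,
$\epsilon\nabla n$, $\epsilon\nabla\partial_tn$, $\bv/\epsilon$ and
$\partial_t\bv/\epsilon$ are bounded uniformly in $\epsilon$. Recall also that
$\xi=r\epsilon$. For small $\epsilon$, $\mathcal{E}$ is thus bounded above and below by
constant multiples of
\begin{equation}
\|U\|^2=\int\left(|\nabla\theta|^2+|\nu|^2+\epsilon^2|\nabla\nu|^2\right)d^3x,
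\end{equation}
and its explicit time derivative obeys $|\partial_t\mathcal{E}|\le C\|U\|^2$. If $W$
solves Eq. (\ref{eq:driven}) with an arbitrary right side $R=(R_1,R_2)$, it follows that
$|d\mathcal{E}(W)/dt|\le C\|W\|^2+C\|W\|\,\|R\|$. For $W(T)=0$, Gronwall's inequality gives
\begin{equation}
\|W(0)\|\le C\int_0^T\|R\|\,dt.
\label{eq:stable}
\end{equation}
This estimate covers modes of all wavelengths, including those on the scale of the
lattice.

\subsection{Two-scale expansion}

For fields that depend on $(t,\bx,\by)$ and are evaluated at $\by=\bx/\epsilon$, Eq.
(\ref{eq:driven}) reads
\begin{align}
\partial_t\nu+\D\cdot(\nu\,\D\Sigma)+\epsilon^{-2}\,\D\cdot(N\D\theta)&=F,\label{eq:two1}\\
\partial_t\theta+\D\Sigma\cdot\D\theta+\mathsf{M}\nu&=-H,\label{eq:two2}
\end{align}
where $\mathsf{M}\nu=g\nu-\frac{r^2}{4N}\D\cdot[N\D(\nu/N)]$ reduces to $\mathsf{M}_0\nu$
at $\epsilon=0$. We look for an approximate solution
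\begin{equation}
\theta^{\rm app}=\phi+\epsilon\theta_1+\epsilon^2\theta_2+\epsilon^3\theta_3,\qquad
\nu^{\rm app}=\nu_0+\epsilon\nu_1+\epsilon^2\nu_2,
\label{eq:ansatz}
\end{equation}
with $\langle\theta_j\rangle=0$ and with $(\sigma,\phi)$ the solution of Eq.
(\ref{eq:drivenG}).

Call a function \emph{symmetric} if it is invariant under
$(\epsilon,\by)\to(-\epsilon,-\by)$, so that its $j$th Taylor coefficient in $\epsilon$
has parity $(-1)^j$ in $\by$. The operator $\D$ changes sign under this map, and every
term of Eqs. (\ref{eq:N}), (\ref{eq:two1}) and (\ref{eq:two2}) contains it an even number
of times. Hence $N$ is symmetric by uniqueness, and the left sides of Eqs.
(\ref{eq:two1}) and (\ref{eq:two2}) are symmetric whenever the fields are.

At order $\epsilon^j$, Eq. (\ref{eq:two1}) fixes
$\nabla_y\cdot(\rho\nabla_y\theta_{j+2})$ in terms of $\phi$, the $\theta_i$ with
$i\le j+1$ and the $\nu_i$ with $i\le j$. It is solvable exactly when its average over
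$\by$ holds. At the same order, Eq. (\ref{eq:two2}) fixes $\mathsf{M}_0\nu_j$ in terms of
$\phi$, the $\theta_i$ with $i\le j$ and the $\nu_i$ with $i<j$, and is always solvable.
Both operators preserve parity, so each $\theta_j$ and $\nu_j$ has parity $(-1)^j$. We
solve the equations in the following order.
\begin{enumerate}
\item Order $\epsilon^{-2}$ of Eq. (\ref{eq:two1}) holds because $\nabla_y\phi=0$. Order
$\epsilon^{-1}$ is Eq. (\ref{eq:corrector}), so $\theta_1=\chi_{\bp}$ with
$\bp=\nabla\phi$.
\item Order $\epsilon^0$ of Eq. (\ref{eq:two2}) is
$\mathsf{M}_0\nu_0=-H-\partial_t\phi=\sigma/\kappa$. Thus $\nu_0=\zeta\sigma/\kappa$ and
$\langle\nu_0\rangle=\sigma$.
\item The average of Eq. (\ref{eq:two1}) at order $\epsilon^0$ is
$\partial_t\langle\nu_0\rangle+\nabla_x\cdot\langle\rho(\nabla\phi+\nabla_y\theta_1)\rangle=F$.
This holds by Eqs. (\ref{eq:corrector}) and (\ref{eq:drivenG}), so $\theta_2$ exists.
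\item Order $\epsilon^1$ of Eq. (\ref{eq:two2}) gives $\nu_1$.
\item Order $\epsilon^1$ of Eq. (\ref{eq:two1}) is odd in $\by$, so its average vanishes
and $\theta_3$ exists.
\item Order $\epsilon^2$ of Eq. (\ref{eq:two2}) gives $\nu_2$.
\end{enumerate}
By Taylor's theorem, the residuals of Eqs. (\ref{eq:two1}) and (\ref{eq:two2}) are
$\epsilon^2$ and $\epsilon^3$, respectively, times smooth functions of
$(\epsilon,t,\bx,\by)$. A gradient costs one power of $\epsilon$, so the residual obeys
$\|R\|\le C\epsilon^2$. The fields (\ref{eq:ansatz}) are linear differential expressions
in $\sigma$, $\phi$, $F$ and $H$, and therefore vanish near $t=T$.

Near $t=0$, the coefficients are static and there are no sources. Eliminating time
derivatives with Eq. (\ref{eq:drivenG}), we can write the fields (\ref{eq:ansatz}) there
as $\mathcal{J}u$, where $\mathcal{J}$ is a time independent differential operator that
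leaves a constant in $\phi$ unchanged. Equation (\ref{eq:stable}) now gives
\begin{equation}
\|U(0)-\mathcal{J}u(0)\|\le C\epsilon^2.
\label{eq:est1}
\end{equation}

\subsection{Vacuum correlation functions}

From now on, we freeze the coefficients at their initial values, for which $\bv=0$ and
$N=\rho$. We allow complex fields, take the phases modulo constants, and use the energy
inner products
\begin{equation}
(U,U')=\int\left(n\nabla\bar\theta\cdot\nabla\theta'+\bar\nu M\nu'\right)d^3x,\qquad
(u,u')_G=\int\left(\nabla\bar\phi\cdot A\nabla\phi'+\bar\sigma\sigma'/\kappa\right)d^3x.
\end{equation}
The first defines a norm uniformly equivalent to $\|\cdot\|$. The source-free evolutions
are unitary groups $e^{-it\mathcal{L}}$ and $e^{-it\mathcal{L}_G}$, whose generators have
discrete spectra by ellipticity.

These spectra have a uniform gap around zero. An eigenvector of $\mathcal{L}$ with
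frequency $\omega\ne0$ has $\int\nu\,d^3x=0$. Pairing the two equations of motion with
$\bar\theta$ and $\bar\nu$ shows that both $\int n|\nabla\theta|^2$ and
$\int\bar\nu M\nu$ are at most
$|\omega|\,\|\nu\|_{L^2}\|\nabla\theta\|_{L^2}/\sqrt{\lambda_1}$, where $\lambda_1$ is the
first positive eigenvalue of $-\nabla^2$ on $\T$. Multiplying these bounds gives
$\omega^2\ge\lambda_1(\min g)(\min\rho)$. The same argument applies to $\mathcal{L}_G$. We
can thus fix $\omega_*>0$, independent of $\epsilon$, below the modulus of every non-zero
frequency of both systems.

Let $e_j$ be the orthonormal eigenvectors of $\mathcal{L}$ with $\omega_j>0$. The field
operator is
$\hat U(0)=\sum_j\sqrt{\omega_j}\,(e_j\hat a_j+\bar e_j\hat a_j^\dagger)$. For real $U$ with
$\int\nu\,d^3x=0$, the equations of motion give $\{U,e_j\}=(U,e_j)/i\omega_j$. Equation
(\ref{eq:reduce}) then yields
\begin{equation}
\langle0|\hat O\hat O'|0\rangle=\sum_j\frac{(U,e_j)(e_j,U')}{\omega_j}
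=(U,f(\mathcal{L})U'),
\end{equation}
with $U$ and $U'$ evaluated at $t=0$. Here $f$ is a fixed smooth function with
$f(\omega)=0$ for $\omega\le0$ and $f(\omega)=1/\omega$ for $\omega\ge\omega_*$. Write
$f(\omega)=\int\check f(t)e^{-i\omega t}dt$. Since $f$ and $f''$ are square integrable, so
is $(1+t^2)\check f$, and hence $\int(1+|t|)|\check f|\,dt<\infty$. The same formulae hold
for the scalar field, so
\begin{equation}
\langle0|\hat O\hat O'|0\rangle-\langle0_G|\hat O_G\hat O'_G|0_G\rangle
=\int\check f(t)\left[(U,e^{-it\mathcal{L}}U')-(u,e^{-it\mathcal{L}_G}u')_G\right]dt.
\label{eq:difference}
\end{equation}

Two more estimates are needed. First, all spatial derivatives of
$e^{-it\mathcal{L}_G}u'$ are bounded uniformly in $t\in\mathbb{R}$, by conservation of the
norms of $\mathcal{L}_G^ku'$ and elliptic regularity. The residual of
$\mathcal{J}e^{-it\mathcal{L}_G}u'$ is therefore at most $C\epsilon^2$ at all times. By
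Duhamel's formula and unitarity,
\begin{equation}
\|e^{-it\mathcal{L}}\mathcal{J}u'-\mathcal{J}e^{-it\mathcal{L}_G}u'\|\le C|t|\,\epsilon^2.
\label{eq:est2}
\end{equation}

Second, for any smooth $u$ and $u''$ we have
$(\mathcal{J}u,\mathcal{J}u'')=\int Q(\epsilon;\bx,\bx/\epsilon)\,d^3x$, where
\begin{equation}
Q=\epsilon^{-2}\rho\,\D\bar\theta^{\rm app}\cdot\D\theta''^{\,\rm app}
+\bar\nu^{\rm app}\,\mathsf{M}\nu''^{\,\rm app}.
\end{equation}
This function is symmetric, and it is smooth at $\epsilon=0$ because $\nabla_y\phi=0$. The
non-zero Fourier modes of $Q$ in $\by$ contribute $\mathcal{O}(\epsilon^2)$ to the integral,
after two integrations by parts in $\bx$. The average $\langle Q\rangle$ is even in
$\epsilon$, and by Eqs. (\ref{eq:Ahom}) and (\ref{eq:khom}) its value at $\epsilon=0$ is
$\nabla\bar\phi\cdot A\nabla\phi''+\bar\sigma\sigma''/\kappa$. Hence
\begin{equation}
|(\mathcal{J}u,\mathcal{J}u'')-(u,u'')_G|\le C\epsilon^2,
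\label{eq:est3}
\end{equation}
where $C$ depends on finitely many derivatives of $u$ and $u''$.

We now apply Eq. (\ref{eq:est1}) to $U$ and $U'$, then Eq. (\ref{eq:est2}), and then Eq.
(\ref{eq:est3}) with $u''=e^{-it\mathcal{L}_G}u'$. The bracket in Eq.
(\ref{eq:difference}) is at most $C(1+|t|)\epsilon^2$ in modulus. Integrating against
$|\check f|$ and using $\xi=r\epsilon$ gives Eq. (\ref{eq:main}), which proves Result 2.

\end{document}
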